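\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Conductivity of Nearly-1d Hierarchical Fractals: Sharp Critical
Exponents and the AC Hopping Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Percolation and hopping on hierarchical bundles of chains with dimensionality
$D=1+\epsilon$ are treated rigorously, without the infinitesimal
Migdal--Kadanoff approximation. For $\epsilon\le1/12$ the conductivity exponent
$\mu$ is found in closed form with relative error at most $2^{-1/\epsilon}$.
Every periodic sequence of series and parallel steps obeys
$\mu\ge\log_2(1+2^{-1/\epsilon})$, and the sharp lower bound as $\epsilon\to0$
is $(2/\ln2)\,2^{-1/\epsilon}$. Hence no such structure realizes the law
$\epsilon^{-2}e^{-1-1/\epsilon}$ of the infinitesimal scheme. Resistance
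fluctuations at the threshold are Poissonian or Gaussian. Dynamic scaling near
the threshold is proved up to constant factors. For low-temperature hopping we
prove, in every dimensionality, that the AC conductivity is of order
$\sigma_0[1+y/\ln^{2\nu-\beta}(e+y)]$, where $y$ is the reduced frequency.
\end{abstract}

\maketitle

\section{Introduction}

A network of chains that merge into thicker and thicker bundles can have a
dimensionality only slightly above one. Samukhin, Prigodin, Jastrab\'{\i}k and
Epstein \cite{SPJE}, continuing Ref.~\cite{SPJ}, proposed such fractals as a
model of poorly conducting polymers. For $D=1+\epsilon$, $\epsilon\ll1$, they
obtained the percolation conductivity exponent
\begin{equation}
\mu_{\rm MK}\simeq\epsilon^{-2}e^{-1-1/\epsilon},\label{muMK}
\end{equation}
the distribution of conductivity at the threshold, and a quasi-1d Mott law for
hopping.

Their derivation contains three uncontrolled steps. The integer numbers of
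elements joined in series and in parallel are continued to values close to one,
as in the Migdal--Kadanoff (MK) scheme \cite{MK,Kirk}. The resulting equation is
solved at a saddle point. Finally, the frequency dependence is taken from a
scaling hypothesis, and hopping is replaced by an auxiliary percolation problem.
Here we solve the same problems on the hierarchical structures themselves.

Much is now known rigorously about these lattices. Hambly and Kumagai \cite{HK}
constructed the scaling limit of the critical cluster on the diamond lattice.
Alves, Baldasso, Moreira and Teixeira \cite{ABMT} and Neroli \cite{N2}
established the geometric exponents for general generators. Ref.~\cite{N2} also
proves that dimensionality does not fix the universality class, as had been
observed in Ref.~\cite{HS}. Neroli \cite{N1,N3} proved that the critical
resistance has a growth exponent and a scaling limit, constructed the diffusion
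on the critical cluster, and showed that its spectral dimensions are dense in
$(1,2)$. The value of $\mu$ has been estimated by truncating the recursion at
the first moment \cite{SW,Kirk} and by numerical iteration \cite{Lev}.

Dynamic scaling near the threshold was proposed in Ref.~\cite{GAA}. The cluster
picture of multiple hopping goes back to Refs.~\cite{BBY,Zv}; see
Ref.~\cite{DS} for a review of AC hopping. For DC hopping, the exponential
factor follows from critical path analysis \cite{AHL,Fag}, and a power-law
prefactor was predicted in Refs.~\cite{TH,LD} and studied on hierarchical
lattices in Ref.~\cite{AM}.

Our main results are the following. To our knowledge none has been proved
before.
\begin{enumerate}
\item A closed formula gives $\mu$ with relative error at most
$2^{-1/\epsilon}$, uniformly over the structures of Ref.~\cite{SPJE} with
$\epsilon\le1/12$, Eq.~(\ref{main}). The limit laws of the critical resistance
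are given by Eq.~(\ref{law}).
\item Over all periodic sequences of series and parallel steps, $\mu$ has the
sharp lower bound (\ref{least}). It exceeds (\ref{muMK}) by a factor of order
$\epsilon^2(e/2)^{1/\epsilon}$.
\item The AC conductivity obeys matching upper and lower bounds on both sides
of the percolation threshold, Eq.~(\ref{dyn}), and in the hopping model,
Eq.~(\ref{hop}). The latter holds in every dimensionality.
\end{enumerate}

Section~\ref{s:model} defines the model, and Sec.~\ref{s:perc} collects the
geometric estimates. Sections~\ref{s:mu} and \ref{s:least} deal with the
conductivity exponent and Sec.~\ref{s:dist} with fluctuations. Frequency
dependence is treated in Sec.~\ref{s:ac} and hopping in Sec.~\ref{s:vrh}.
Section~\ref{s:concl} compares the results with Ref.~\cite{SPJE}. Three
appendices complete the proofs.

\section{Hierarchical structure and its conductivity}\label{s:model}

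Fix integers $m,n\ge2$. A $0$-bundle is a single bond. A $k$-chain consists of
$n$ $k$-bundles in series, and a $(k+1)$-bundle consists of $m$ $k$-chains in
parallel. A $k$-bundle has two terminals, $(mn)^k$ bonds and length $n^k$, so
that $\epsilon=\ln m/\ln n$. With unit bonds its resistance is $\rho^k$, where
$\rho=n/m=n^{1-\epsilon}$. We write $x$ for the coordinate along the chains, in
units of the bond length.

Each bond $e$ carries an independent variable $U_e$, uniform on $[0,1]$, and has
conductance $w(U_e)$, with $w$ bounded and nonincreasing. In the percolation
model $w(U)=1$ for $U\le p$ and $w(U)=0$ otherwise. Each end of a bond carries
capacitance $1/2$. At Laplace frequency $S\ge0$ put
\begin{equation}
{\cal E}[\phi]=\sum_e w(U_e)(\nabla_e\phi)^2+\frac S2\sum_v[\phi(v)-x(v)]^2,
\qquad \sigma_k(S)=(mn)^{-k}\av{\min_\phi{\cal E}}.\label{def}
\end{equation}
Here $v$ runs over the bond ends of a $k$-bundle, $\phi$ is a function of the
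vertices, and $\phi=x$ at the two terminals. Fixing $\phi=x$ at the terminals of
the sub-bundles as well can only raise the minimum. Thus $\sigma_k$ decreases to
a limit $\sigma(S)$, which is nondecreasing in $S$. This is the usual
variational form of the network conductivity, in units in which it equals the
frequency-dependent diffusion coefficient. In particular
\begin{equation}
\sigma(0)=\lim_{k\to\infty}\rho^k\av{1/R_k},\label{dc}
\end{equation}
where $R_k$ is the resistance of a $k$-bundle.

It suffices to study real $S$. Diagonalizing (\ref{def}) writes
$\sigma_k(S)-\sigma_k(0)$ as a positive superposition of terms $S/(S+z)$ with
$z>0$. At $S=-i\omega$ such a term has positive real part and negative imaginary
part. Their moduli add up to between one and two times $\omega/(\omega+z)$. By
Vitali's theorem the limit $k\to\infty$ extends to these $S$, and
\begin{equation}
\sigma(\omega)/\sqrt2\le|\sigma(-i\omega)|\le2\sigma(\omega).\label{complex}
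\end{equation}

Below, $c$ and $C$ are positive constants that may change from line to line.
They depend only on $m,n$, and in the hopping problem on the fixed function
$\gamma$ of Eq.~(\ref{w}). We write $a\lesssim b$ for $a\le Cb$, and
$a\asymp b$ when both inequalities hold.

\section{Percolation exponents}\label{s:perc}

The threshold $U^*$ of a bundle or chain is the least $t$ for which the bonds
with $U_e\le t$ join its terminals. We call it open at $t$ if $U^*\le t$. The
threshold of a chain is the largest threshold of its members, and that of a
bundle is the smallest threshold of its chains. A $k$-bundle is open at $t$ with
probability $p_k(t)$, the $k$th iterate of $f(p)=1-(1-p^n)^m$. A $k$-chain is
closed with probability $q_k(t)=1-p_k(t)^n$.

Whenever the generator has terminal distance at least two and two edge-disjoint
terminal paths, its crossing probability has a single fixed point $p_c$ in
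$(0,1)$, and $F=f'(p_c)>1$ \cite{MS,ABMT}. In our case the critical value $q$ of
$q_k$ and the threshold concentration of broken bonds $c_t=1-p_c$ satisfy
\begin{equation}
1-q=(1-q^m)^n,\qquad c_t=q^m.\label{q}
\end{equation}
Let $K$ be the number of open chains in an open bundle. It is binomial with
parameters $m$ and $1-q$, conditioned on $K\ge1$. Then
\begin{equation}
F=\frac{mnq^{m-1}(1-q)}{1-q^m}=n\,{\rm Prob}(K=1)<n,\qquad
\nu=\frac{\ln n}{\ln F}>1.\label{F}
\end{equation}

Linearization at $p_c$, together with $f(p)\le mp^n$ and
$1-f(p)\le[n(1-p)]^m$, gives
\begin{align}
|p_l(t)-p_c|&\lesssim F^l|t-p_c| &&\text{for all }t,l,\label{lin}\\
p_l(t)&\lesssim\exp(-cn^{l-j}) &&\text{if }p_c-t\gtrsim F^{-j},\ l\ge j,
\label{sub}\\
q_l(t)&\lesssim\exp(-cm^{l-j}) &&\text{if }t-p_c\gtrsim F^{-j},\ l\ge j.
\label{super}
\end{align}
We fix a small $\eta>0$ and say that level $j$ is in the \emph{window} of $t$ if
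$F^j|t-p_c|\le\eta$. There $p_j(t)$ is close to $p_c$.

We also need the probability of reaching a terminal; compare
Refs.~\cite{HK,ABMT,N2}. Choose a bond end $v$ uniformly at random. The bundles
containing its bond form the \emph{spine}. The other $mn-1$ $l$-bundles within
the spine $(l+1)$-bundle are the \emph{side} bundles of level $l$. All side
bundles are independent. Inside the spine $l$-bundle, $v$ is joined to two
terminals, to one, or to none.

Suppose that each side bundle of level $l$ is open with probability $p$. Put
$g=n^{-1}\sum_{i=0}^{n-1}p^i$ and $\pi=(1-p^n)^{m-1}$. From the state ``two'',
$v$ reaches both ends of its chain with probability $p^{n-1}$, and exactly one
end with probability $2(g-p^{n-1})$. From the state ``one'' it reaches one end
with probability $g$. Reaching one end gives the state ``two'' unless all other
chains are closed, which has probability $\pi$. The transition matrix on these
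two states is therefore
\begin{equation}
{\sf T}(p)=\begin{pmatrix}
p^{n-1}+2(g-p^{n-1})(1-\pi)&\;2(g-p^{n-1})\pi\\ g(1-\pi)&g\pi
\end{pmatrix}.
\end{equation}
Let $\chi$ be the largest eigenvalue of ${\sf T}(p_c)$. The entries of this
matrix are positive, so those of ${\sf T}(p)$ differ from them by factors
$1+O(|p-p_c|)$. If side bundles of level $i$ are declared open when $U^*\le t_i$,
then (\ref{lin}) gives
\begin{equation}
{\rm Prob}(v\text{ reaches a terminal of its $l$-bundle})\lesssim\chi^l
\quad\text{when}\quad\sum_{i<l}F^i|t_i-p_c|\lesssim1.\label{arm}
\end{equation}
The reverse bound also holds if all $t_i=t$ and $l$ is in the window of $t$. We
set
\begin{equation}
\Lambda=mn\chi,\qquad\beta=-\frac{\ln\chi}{\ln F},\qquad
s=\frac{\ln(n^2\chi)}{\ln F}=2\nu-\beta.
\end{equation}
A fraction $n^{-l}$ of the bond ends sit at the terminals, so $\chi\ge1/n$.
Hence $\Lambda>1$ and $n^2\chi>1$.

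\section{Conductivity exponent}\label{s:mu}

We begin with a bound valid for any $w$. Let
$r_l(t)=\av{R_l\,|\,U^*\le t}$. In an open bundle keep only the $K$ open chains.
Their parallel resistance is at most $K^{-2}$ times the sum of their
resistances. Hence $r_{l+1}\le\rho\,\theta(q_l)\,r_l$, where
\begin{equation}
\theta(q)=\av{\frac mK}=\frac1{1-q^m}\sum_{K=1}^m\binom mK(1-q)^Kq^{m-K}\,
\frac mK\le1+m^2q.\label{theta}
\end{equation}
Also $\av{1/R_k}\ge p_k/r_k$ by Jensen's inequality. With (\ref{dc}) and
(\ref{super}) this yields
\begin{equation}
\sigma(0)\gtrsim\rho^j/r_j(t)\qquad\text{if }t-p_c\gtrsim F^{-j}.\label{dclow}
\end{equation}

Now consider percolation with $\tau=p-p_c$, and assume $\epsilon\le1/12$. Let
$X_k$ be the resistance of a $k$-chain conditioned to be open. Given independent
copies $K_1,\dots,K_n$ of $K$, taken at $q=q_k$,
\begin{equation}
X_{k+1}=\sum_{i=1}^n\Big(\sum_{j=1}^{K_i}1/X_k^{(ij)}\Big)^{-1},\label{rec}
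\end{equation}
with independent copies $X_k^{(ij)}$ of $X_k$. Appendix~\ref{a:stab} proves that
there is a number $\lambda$ such that, throughout the window of $p$,
\begin{equation}
\av{X_k}\asymp\lambda^k,\qquad\av{1/X_k}\asymp\lambda^{-k}.\label{stab}
\end{equation}
Take $j$ to be the last level of the window. Then $\sigma(0)\le\sigma_j(0)$ and
(\ref{dclow}) give, for small $\tau>0$,
\begin{equation}
\sigma(0)\asymp(\rho/\lambda)^j\asymp\tau^\mu,\qquad
\mu=\frac{\ln(\lambda/\rho)}{\ln F}.\label{mu}
\end{equation}

It remains to find $\lambda$. The resistance of a network is a concave
homogeneous function of its resistances, and its conductance is a concave
homogeneous function of its conductances. Put $\kappa_i=m/K_i$ and
$\bar\kappa=n^{-1}\sum_i\kappa_i$. Jensen's inequality, applied to (\ref{rec})
at fixed $K_i$, gives
\begin{equation}
\av{X_{k+1}}\le\rho\,\theta\av{X_k},\qquad
\av{1/X_{k+1}}\le\rho^{-1}e^{-\ell}\av{1/X_k},\qquad
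\ell=-\ln\av{1/\bar\kappa}.\label{jensen}
\end{equation}
By (\ref{stab}) at $p=p_c$ we get $\ell\le\ln(\lambda/\rho)\le\ln\theta$. These
two bounds nearly coincide. Since $1\le\kappa\le m$, we have
$\Var\kappa\le\av{(\kappa-1)^2}\le(m-1)(\theta-1)$. Therefore
\[
\theta\av{1/\bar\kappa}-1=\frac1\theta\av{\frac{(\bar\kappa-\theta)^2}
{\bar\kappa}}\le\frac{m-1}n\,\frac{\theta-1}\theta\le\frac{m-1}n\ln\theta,
\]
so that, for all $m,n,q$,
\begin{equation}
\ell\ge\Big(1-\frac{m-1}n\Big)\ln\theta.\label{ell}
\end{equation}
For $\epsilon\le1/2$ the ratio $(m-1)/n=(m-1)m^{-1/\epsilon}$ is largest at
$m=2$. We arrive at
\begin{equation}
\boxed{\;(1-2^{-1/\epsilon})\,\frac{\ln\theta}{\ln F}\le\mu\le
\frac{\ln\theta}{\ln F}\;}\qquad(\epsilon\le1/12),\label{main}
\end{equation}
with $q$, $F$ and $\theta$ given by (\ref{q}), (\ref{F}) and (\ref{theta}). The
right-hand side is a first-moment estimate of the kind used in
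Refs.~\cite{SW,Kirk}. Equation (\ref{main}) shows that its relative error is
exponentially small in $1/\epsilon$, uniformly in $m$.

Two limits are instructive. From (\ref{q}), $1-q\le[m(1-q)]^n$, so
$1-q\ge m^{-2}$ and
\[
q\le nq^m\le-\ln(1-q)\le2\ln m.
\]
Let $\epsilon\to0$ at fixed $m$. Then $q\to0$, $nq^{m-1}=1+O(q)$,
$F=m+O(q)$ and $\theta=1+mq/(m-1)+O(q^2)$. Hence
\begin{equation}
\mu=\frac{m\,q}{(m-1)\ln m}\,[1+O(q)],\qquad
q=\exp\Big[-\frac{\ln m}{(m-1)\epsilon}\Big][1+O(q)].\label{asym}
\end{equation}
The exponential $e^{-1/\epsilon}$ of (\ref{muMK}) appears only in the formal
limit $m\to1$. For $m=2$ one has $\mu\simeq(2/\ln2)\,2^{-1/\epsilon}$. In the
same limit the row sums of ${\sf T}(p_c)$ fall short of one by about $q^2/6$ and
$q/2$. The second row has weight $O(q\pi)=o(q)$ in the left Perron vector, so
$\beta\simeq q^2/(6\ln m)$.

Next let $m\to\infty$ at fixed $\epsilon$. The bound $q^{m-1}\ge1/n$ gives
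$(m-1)(1-q)\le\ln n$. Thus $\av K=O(\ln m)$, $\theta\ge m/\av K$, and
$F=nq^{m-1}\av K=O(\ln^2m)$. By (\ref{main}), $\mu\to\infty$. So $\mu$ is
unbounded above even at arbitrarily small fixed $\epsilon$.

\section{The least exponent at given dimensionality}\label{s:least}

One might hope to recover (\ref{muMK}) by mixing steps of different sizes. This
is impossible. Consider any periodic sequence of integers $m_i,n_i\ge2$. Step
$i$ joins $m_i$ chains in parallel and then $n_i$ of the resulting bundles in
series. With sums over one period,
$\epsilon=\sum\ln m_i/\sum\ln n_i$. We put no restriction on $\epsilon$ or on
the period. The conductivity is defined as in (\ref{dc}), and we understand
$\mu$ as $\liminf_{\tau\downarrow0}\ln\sigma(0)/\ln\tau$.

Let $q_i$ be the critical probability that a chain entering step $i$ is closed,
let $F$ be the multiplier of a whole period, and let $\ell_i$ be $\ell$ for the
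parameters $m_i,n_i,q_i$. By the second inequality in (\ref{jensen}), each step
multiplies the normalized mean conductance of an open chain by at most
$e^{-\ell}\le1$. For the first $[1-o(1)]\ln(1/\tau)/\ln F$ periods the
probabilities are within $o(1)$ of their critical values. Therefore
$\mu\ge\sum\ell_i/\ln F$.

The recursion is $q_{i+1}=1-(1-q_i^{m_i})^{n_i}$. The function $1-(1-z)^n$ is
concave and vanishes at zero, so $d\ln q_{i+1}/d\ln q_i\le m_i$. Writing
$b_i=\log_2m_i$, we get $\ln F\le\ln2\sum b_i$ and
\begin{equation}
\mu\ge\frac{\sum\ell_i}{\ln2\,\sum b_i}.\label{mulow}
\end{equation}
Put $h_i=-\ln q_i$, $h_*=(\ln2)/\epsilon$ and $a_i=(m_i-1)h_i/b_i$. The
recursion also gives
\begin{equation}
h_{i+1}\ge m_ih_i-\ln n_i,\qquad\text{and hence}\qquad
\sum b_ia_i\le\sum\ln n_i=h_*\sum b_i.\label{budget}
\end{equation}
Finally $1/\bar\kappa\le n^{-1}\sum1/\kappa_j$, so
\begin{equation}
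\ell_i\ge-\ln\av{K/m_i}=\ln(1+q_i+\dots+q_i^{m_i-1})\ge b_i\ln(1+e^{-a_i}).
\label{soft}
\end{equation}
The last inequality is proved in Appendix~\ref{a:ineq}. The function
$\ln(1+e^{-a})$ is convex and decreasing. Jensen's inequality with weights $b_i$
and Eqs.~(\ref{mulow})--(\ref{soft}) give the first of the two bounds
\begin{equation}
\boxed{\;\mu\ge\log_2(1+2^{-1/\epsilon})\ \text{ for all }\epsilon,\qquad
\mu\ge\Big(\frac2{\ln2}-o(1)\Big)2^{-1/\epsilon}\ \text{ as }\epsilon\to0.\;}
\label{least}
\end{equation}
The second is proved in Appendix~\ref{a:ineq}, with $o(1)$ uniform over all
sequences. By (\ref{asym}), the structures with $m=2$ attain it. Neither the
rate $\ln2$ nor the constant $2/\ln2$ can be improved.

\section{Distribution function at the threshold}\label{s:dist}

Return to the $(m,n)$ structure at $p=p_c$. Take a sample of $N$ open
$k$-bundles in series, with resistance $R$, and let $k\to\infty$. By
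Appendix~\ref{a:stab}, $X_k/\av{X_k}$ tends to a variable $\xi$ of mean one. So
$R$ is proportional to a sum of $N$ independent copies of
$W=m(\sum_{j\le K}1/\xi_j)^{-1}$, and $\av W=\lambda/\rho\ge1$.

Since $|W-\kappa|\le m\max_{j\le m}|\xi_j-1|$, we have
$\av{(W-\kappa)^2}\le m^3\Var\xi$. The fixed-point equation then gives
\[
\Var\xi=\frac{\Var W}{n\av W^2}\le\frac2n(\Var\kappa+m^3\Var\xi),
\qquad\text{so}\qquad\Var\xi\le\frac4n\Var\kappa.
\]
Let $\epsilon\to0$ at fixed $m$. Then $\av W\to1$ and $\Var\kappa=O(q)$. The
variance of $\sum_{i\le N}(W_i-\kappa_i)$ is $O(Nq/n)$, negligible compared with
$z=mNq$. The bounded variable $(m-1)(\kappa-1)$ equals $1$ with probability
$mq[1+O(q)]$, takes other nonzero values with probability $O(q^2)$, and
otherwise vanishes. The Poisson and Lindeberg limit theorems give, for
$\Delta=(m-1)N(R/\av R-1)$,
\begin{equation}
\Delta\Rightarrow{\rm Poisson}(z_0)-z_0\quad\text{if }z\to z_0\in(0,\infty),
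\qquad
\Delta/\sqrt z\Rightarrow{\cal N}(0,1)\quad\text{if }z\to\infty.\label{law}
\end{equation}
For a complete chain, $N=n$, one has $z\to2$ if $m=2$ and $z\to\infty$ if
$m\ge3$. Thus for $m=2$ the distribution is a row of equally spaced peaks, each
counting the bundles that have lost one chain. The skewed stable law that
describes the central body of the distribution in Ref.~\cite{SPJE} does not
appear.

\section{Scaling and AC conductivity}\label{s:ac}

We first prove two estimates that hold for all $m,n$ and any $w$.

\emph{Lower estimate.} If level $j$ is in the window of $t$, then
\begin{equation}
\sigma(S)\gtrsim\rho^j\min(S\Lambda^j,1/r),\qquad r=\sum_{l\le j}r_l(t).
\label{lower}
\end{equation}

To prove this, fix a terminal $a$ of a $j$-bundle. Let $M$ be the capacitance
joined to $a$ inside the bundle by bonds with $U_e\le t$. Let $Q$ be the same
sum with each bond end $v$ weighted by the resistance $R(a,v)$ inside the
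bundle. Then
\begin{equation}
\av M\asymp\Lambda^j,\qquad\av{M^2}\lesssim\Lambda^{2j},\qquad
\av Q\lesssim r\Lambda^j.\label{mom}
\end{equation}
The first relation is (\ref{arm}) together with reflection symmetry.

For the second, take two bond ends in the same $(l+1)$-bundle but in different
$l$-bundles. If both are joined to $a$, each reaches a terminal of its own
$l$-bundle, and a terminal of the common bundle is joined to a terminal of the
$j$-bundle through side bundles of higher levels. These three events are
independent. Averaged over positions, they have total probability
$\lesssim\chi^{2l}\chi^{j-l}$. There are $\lesssim(mn)^{j+l}$ such pairs, and
$\sum_{l<j}\Lambda^{j+l}\lesssim\Lambda^{2j}$. Pairs on one bond contribute
$O(\Lambda^j)$.

For the third, condition on which side bundles of $v$ are open and on whether
its own bond is open. This decides whether $v$ is joined to $a$. If it is,
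$R(a,v)$ is at most the sum of the resistances of these open elements. That sum
has conditional mean at most $mnr$.

By (\ref{mom}) and the Paley--Zygmund and Markov inequalities, with probability
at least $c$ we have both $M\gtrsim\Lambda^j$ and $Q/M\lesssim r$.

Now every $(j+2)$-bundle contains three $j$-bundles that follow one another
along $x$. Let $a$ and $b$ be the terminals of the middle one, with
$x(b)-x(a)=n^j$, and let ${\cal E}_1,{\cal E}_2,{\cal E}_3$ be the parts of
(\ref{def}) belonging to the three bundles. In the first bundle $x(v)\le x(a)$,
so
\[
\phi(a)-x(a)\le[\phi(a)-\phi(v)]+[\phi(v)-x(v)].
\]
Average over the capacitance $M$ and use the Cauchy--Schwarz inequality. This
gives
\[
\phi(a)-x(a)\le\{[Q/M+1/(SM)]\,{\cal E}_1\}^{1/2}.
\]
The third bundle bounds $x(b)-\phi(b)$ in the same way, and the middle one gives
$\phi(b)-\phi(a)\le(R_j{\cal E}_2)^{1/2}$. The three left-hand sides add up to
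$n^j$. The bundles are independent, and $R_j\le2r$ with probability at least
$p_j(t)/2$. Hence, with probability at least $c$, every $\phi$ satisfies
\[
{\cal E}_1+{\cal E}_2+{\cal E}_3\gtrsim\frac{n^{2j}}{r+1/(S\Lambda^j)}.
\]
Summing over $(j+2)$-bundles proves (\ref{lower}).

\emph{Upper estimate.} Delete some bonds from a $k$-bundle in such a way that
every $l$-bundle, $l<k$, still crossed by retained bonds has $U^*\le t_l$.
Suppose that for some $j\le k$
\begin{equation}
\sum_{l<j}F^l|t_l-p_c|\lesssim1,\qquad p_c-t_l\gtrsim F^{-j}\quad(j\le l<k).
\label{cond}
\end{equation}
Define the level of a vertex as the largest $l$ for which it is a terminal of an
$l$-bundle. On a retained cluster containing both terminals, let $\phi$ be the
DC potential. On any other cluster let $\phi$ be constant, equal to $x$ at a
vertex of the highest level in that cluster, which we call its root. Then
$\phi=x$ at the terminals and $0\le\phi\le n^k$. We claim that for a uniformly
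chosen bond end
\begin{equation}
\av{[\phi(v)-x(v)]^2}\lesssim(n^2\chi)^j.\label{upper}
\end{equation}

Suppose that $|\phi(v)-x(v)|>n^l$ with $l<k$. Then (i) $v$ reaches a terminal
$a$ of its $l$-bundle, and (ii) if $l\ge1$, some side bundle of level at least
$l-1$ is crossed.

Indeed, a crossed spine bundle contains at least two crossed sub-bundles, one of
which is a side bundle. This settles the case in which the cluster of $v$
contains both terminals. Otherwise the root lies outside the $l$-bundle of $v$,
which gives (i). The level $i\ge l$ of $a$ is less than $k$, since otherwise $a$
would be the root. The root has level at least $i$, so a path from $a$ to the
root crosses one of the two $i$-bundles meeting at $a$. One of these is a side
bundle and the other is on the spine. In both cases (ii) follows.

For $l\le j$, event (i) has probability $\lesssim\chi^l$ by (\ref{arm}). For
$l>j$, use (\ref{arm}) for the side bundles below level $j$, and (\ref{sub}) for
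the independent side bundles in (ii). The probability is then
$\lesssim\chi^j\exp(-cn^{l-j})$. Multiplying by $n^{2l+2}$ and summing over $l$
proves (\ref{upper}), because $n^2\chi>1$.

We now apply both estimates to percolation with $\epsilon\le1/12$. Take
$t=t_l=p$ and delete the insulating bonds. For any level $l$ in the window,
Eqs.~(\ref{stab}), (\ref{lower}) and (\ref{upper}) with $j=k=l$ give
\begin{equation}
\min\{S(n^2\chi)^l,(\rho/\lambda)^l\}\lesssim\sigma(S)\lesssim
S(n^2\chi)^l+(\rho/\lambda)^l.\label{both}
\end{equation}
The two terms are equal at $S=(\lambda\Lambda)^{-l}$, where both are $S^u$ with
$u=\mu/(\mu+s)$. For $|\tau|^{\mu+s}\le S\le1$ they can be balanced, up to
constants, inside the window.

For smaller $S$ take the last level $j$ of the window. If $\tau>0$, then
(\ref{both}) and (\ref{mu}) give $\sigma(S)\asymp\tau^\mu$. If $\tau<0$, then
(\ref{both}) gives $\sigma(S)\gtrsim S|\tau|^{-s}$. In this case (\ref{upper})
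applies with any $k\ge j$, and the DC part of the energy is at most $p_k(p)$,
which tends to zero. This gives the matching upper bound. Altogether, for small
$|\tau|$ and $0\le S\le1$,
\begin{equation}
\boxed{\;\sigma(S)\asymp\begin{cases}\tau^\mu+S^u,&\tau\ge0,\\
\min(S^u,S|\tau|^{-s}),&\tau<0,\end{cases}\qquad
s=2\nu-\beta,\quad u=\frac\mu{\mu+s}.\;}\label{dyn}
\end{equation}
These are the three regimes that Refs.~\cite{GAA,SPJE} obtain from the scaling
hypothesis.

\section{Variable range hopping}\label{s:vrh}

In this section $m,n\ge2$ are arbitrary. Let
\begin{equation}
w(t)=w_t\,e^{-B\gamma(t)},\label{w}
\end{equation}
where $\gamma$ is a fixed, finite, nondecreasing function on $[0,1)$ with
$\gamma(p_c)=0$ and $\gamma'(p_c)>0$. The constant $w_t$ is the threshold rate,
and $B$ is large.

The hopping model of Ref.~\cite{SPJE} has independent rates
$\omega_0e^{-2\varphi}$ with ${\rm Prob}(\varphi>z)=\exp(-z^2T/T_0)$. It is of
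the form (\ref{w}), with
$\gamma(t)=2\sqrt{-\ln(1-t)}-2\sqrt{-\ln c_t}$ and
\begin{equation}
B=(T_0/T)^{1/2},\qquad w_t=\omega_0\,e^{-(T_1/T)^{1/2}},\qquad
T_1=4T_0\ln(1/c_t).
\end{equation}
So is the random barrier model \cite{DS}, with $B\propto1/T$, if the barrier
density is continuous and positive at the threshold.

We shall prove that for all large $B$ and $0\le S\le\omega_ce^{cB}$,
\begin{equation}
\boxed{\;\sigma(S)\asymp\sigma_0\Big[1+\frac y{\ln^s(e+y)}\Big],\qquad
y=\frac S{\omega_c},\quad\sigma_0=w_tB^{(1-\epsilon)\nu},\quad
\omega_c=\sigma_0B^{-s}.\;}\label{hop}
\end{equation}
By (\ref{complex}) the same holds for $|\sigma(-i\omega)|$ with
$y=\omega/\omega_c$.

Fix $k$ by $F^k\le B<F^{k+1}$. Then $\sigma_0\asymp w_t\rho^k$ and
$\omega_c\asymp w_t\Lambda^{-k}$. Appendix~\ref{a:cut} assigns to each
$l$-bundle a cut, that is, a set of bonds separating its terminals, with total
conductance $\Gamma_l$. It proves that for $l\le k$
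\begin{align}
\av{R_l;\,U^*\le p_c+z/B}&\lesssim(F^l/B)\,e^{cz}/w_t&&(z\le1),\label{e1}\\
\av{\Gamma_l;\,U^*>p_c+(z-\zeta)/B}&\lesssim w_t\,e^{C\zeta-cz}&&
(z\ge0,\ 0\le\zeta\le p_cB),\label{e2}\\
\av{\Gamma_k}&\lesssim w_t.\label{e3}
\end{align}
Here $\av{A;E}$ is the mean of $A$ times the indicator of $E$. For
$1\le\zeta\le\eta B$, let $j\le k$ be the last level in the window of
$p_c-\zeta/B$. Then $F^j\asymp B/\zeta$ and
\begin{equation}
S(n^2\chi)^j\asymp\sigma_0\,y\,\zeta^{-s}.\label{pol}
\end{equation}

For the lower bound, first take $t=p_c+1/B$. Equations (\ref{e1}) and
(\ref{dclow}) give $\sigma(S)\ge\sigma(0)\gtrsim\sigma_0$. If $y\ge e$, take
$t=p_c-\zeta/B$ with $\zeta=C_1\ln y$. For large enough $C_1$, Eq.~(\ref{e1})
gives
\[
1/r\gtrsim w_te^{c\zeta}\ge w_ty\asymp S\Lambda^k\ge S\Lambda^j.
\]
Then (\ref{lower}) and (\ref{pol}) give $\sigma(S)\gtrsim\sigma_0y/\ln^sy$.

For the upper bound we let the threshold depend on the level, so that small
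clusters can follow the larger ones to which they are weakly attached. Put
\begin{equation}
t_l=p_c+\frac{A(j-l)_+-\zeta}B,
\end{equation}
where $A$ is a large constant and $z_+=\max(z,0)$. In a $k$-bundle, delete its
own cut and the cut of every $l$-bundle, $l<k$, with $U^*>t_l$. Conditions
(\ref{cond}) hold. By (\ref{e2}) and (\ref{e3}), the mean total conductance
deleted is at most
\[
Cw_t\Big[1+\sum_{l<k}(mn)^{k-l}e^{C\zeta-cA(j-l)_+}\Big]
\lesssim w_t(mn)^{k-j}e^{C\zeta}\lesssim w_te^{C_2\zeta}.
\]
We used $e^{cA}>mn$, and the fact that $(mn)^{k-j}$ is of the order of a power
of $\zeta$. The trial function of (\ref{upper}) is now constant on every
retained cluster, and it changes by at most $n^k$ across a deleted bond.
Therefore
\[
\sigma(S)\le\sigma_k(S)\lesssim\rho^kw_te^{C_2\zeta}+S(n^2\chi)^j
\asymp\sigma_0(e^{C_2\zeta}+y\,\zeta^{-s}).
\]
Choose $\zeta=\max\{1,\ln y/(2C_2)\}$. The first term in parentheses is then
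$O(1+\sqrt y)$, and (\ref{hop}) follows. Both choices of $\zeta$ are admissible
when $\ln y\le cB$.

\section{Conclusions}\label{s:concl}

Table~\ref{tab} compares the results with those of the infinitesimal scheme. The
qualitative conclusion of Ref.~\cite{SPJE} survives: at fixed $m$ the exponents
$\mu$ and $\beta$ are exponentially small in $1/\epsilon$. The rate of decay,
however, depends on how many chains are joined in one step. For $\mu$ it never
exceeds $\ln2$, however the steps are mixed.

In the hopping problem the conductivity follows the quasi-1d Mott law for
frequencies up to $\omega_c$. It carries the large prefactor $B^{(2-D)\nu}$
predicted in Refs.~\cite{TH,LD}, which the estimate of Ref.~\cite{SPJE} omits.
Well above $\omega_c$ it is of order $S[B/\ln(S/\omega_c)]^s$. This proves the
multiple-hopping form anticipated in Refs.~\cite{BBY,Zv,SPJE} and locates its
onset at $\omega_c=w_tB^{\beta-D\nu}$. In that range the temperature dependence
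is no longer activated.

The results have the following limits. We make no claim about the solution of
the infinitesimal MK equation itself. The bound (\ref{least}) concerns
structures built by identical steps at each level. Equations (\ref{dyn}) and
(\ref{hop}) hold up to constants that depend on $m$ and $n$, so (\ref{hop})
describes $T\to0$ on a fixed structure. They determine the modulus of the
complex conductivity and not its phase. As in Ref.~\cite{SPJE}, the hopping
rates are taken to be independent.

\appendix

\section{Stability of the resistance distribution}\label{a:stab}

We use the contraction method for distributional recursions \cite{Ros}. The
condition $\epsilon\le1/12$ implies $n\ge m^{12}\ge128m^5$. Let ${\cal C}$ be
the set of laws of positive variables $\xi$ with
\[
\av\xi=1,\qquad\Var\xi\le1/(4m),\qquad\av{1/\xi}\le3.
\]
It is complete in the Wasserstein distance $d$, the least $L^2$ distance over
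couplings. For any law of $K$ on $\{1,\dots,m\}$ put
\[
Y=\Big(\sum_{j\le K}1/\xi_j\Big)^{-1},\qquad\bar Y=\av Y,\qquad
\xi'=\frac1{n\bar Y}\sum_{i\le n}Y_i.
\]
By (\ref{rec}) this map takes $X_k/\av{X_k}$ to $X_{k+1}/\av{X_{k+1}}$, and
$\av{X_{k+1}}=n\bar Y\av{X_k}$. The initial law, $\xi=1$, lies in ${\cal C}$.

The map preserves ${\cal C}$. Indeed $\min_{j\le m}\xi_j/m\le Y\le\xi_1$, and
$\av{\max_j|\xi_j-1|}\le\sqrt{m\Var\xi}\le1/2$. Hence
\[
\frac1{2m}\le\bar Y\le1,\qquad\av{Y^2}\le\frac98,\qquad
\Var\xi'\le\frac{9m^2}{2n}\le\frac1{4m}.
\]
Moreover $1/\xi'\le n^{-1}\sum_i1/Y_i$ and $\av{1/Y}\le3m$. Separate the event
$\xi'<1/2$, and use symmetry and Chebyshev's inequality:
\[
\av{1/\xi'}\le2+\av{1/Y_1}\,{\rm Prob}\Big(\sum_{i\ge2}Y_i<n\bar Y/2\Big)
\le2+15m\Var\xi'\le3.
\]

Next take two laws in ${\cal C}$ at distance $d$, and two laws of $K$ at total
variation distance $\delta$. Couple both pairs optimally and independently, and
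denote the two outputs by $Y$ and $Z$. The partial derivatives
$(Y/\xi_j)^2$ sum to at most one. So when the values of $K$ agree, $|Y-Z|$ is at
most the largest of the $m$ input differences. When they differ, it is at most
the larger of the two first inputs. Thus
\begin{equation}
\|Y-Z\|_2\le\sqrt m\,d+\tfrac32\sqrt\delta.\label{YZ}
\end{equation}
Normalization to mean one multiplies this bound by at most
$2m+4m^2\sqrt{9/8}\le5.25m^2$. The normalized difference is centered, so
averaging $n$ copies divides its norm by $\sqrt n$. Since
$5.25/\sqrt{128}<1/2$, we obtain
\begin{equation}
d'\le d/2+\sqrt\delta.\label{contr}
\end{equation}

At $p_c$ the map is therefore a contraction with a unique fixed law. Let
$\lambda=n\bar Y$ for this law. For $p$ near $p_c$ compare the iterates with the
fixed law. By (\ref{lin}), $\delta_l\lesssim F^l|\tau|$ in the window. By
(\ref{contr}), $\sum_l(d_l+\sqrt{\delta_l})\lesssim1$, the sum being over the
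window. Equation (\ref{YZ}) then bounds $\sum_l|\ln(n\bar Y_l/\lambda)|$ by a
constant, so $\av{X_k}\asymp\lambda^k$. Together with $1\le\av{1/\xi}\le3$ this
proves (\ref{stab}).

\section{Inequalities for periodic structures}\label{a:ineq}

Put $q=e^{-2t}$ and $b=\log_2m\ge1$. The last inequality of (\ref{soft}) becomes
\begin{equation}
\ln\frac{\sinh mt}{m\sinh t}\ge b\ln\cosh\frac{(m-1)t}b.\label{sinh}
\end{equation}
Let $\psi(z)=z\coth z-1$, which is convex, and let $\log_2V$ be uniform on
$[0,1]$. Since $\psi(z)/z$ is the derivative of $\ln(\sinh z/z)$, the two sides
of (\ref{sinh}) equal $b\ln2\av{\psi(G)}$ and $b\ln2\av{\psi(H)}$, where
$G=tV^b$ and $H=t(m-1)V/b$. For $b=1$ they coincide. For $b>1$ the variables $G$
and $H$ have equal means, and $G-H$ changes sign once, from minus to plus, as
$V$ grows. Since $\psi'(H)$ increases with $V$,
\[
\av{\psi(G)-\psi(H)}\ge\av{\psi'(H)(G-H)}\ge0.
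\]
This proves (\ref{sinh}).

For the second bound in (\ref{least}), put
\[
q_*=e^{-h_*}=2^{-1/\epsilon},\qquad z_i=a_i-h_*,\qquad
e_i=\frac{\ell_i}{b_iq_*}+2z_i-2.
\]
By (\ref{budget}), $\sum b_iz_i\le0$. In view of (\ref{mulow}) it suffices to
prove $\sum b_ie_i\ge-o(1)\sum b_i$ as $\epsilon\to0$.

If $z_i\ge1$, then $e_i\ge2z_i-2\ge0$. If $z_i\le-2$, then (\ref{soft}) bounds
$e_i$ below by the convex function $q_*^{-1}\ln(1+q_*e^{-z})+2z-2$. At $z=-2$
its value tends to $e^2-6>0$ and its slope tends to $2-e^2<0$. So again
$e_i\ge0$ for small $\epsilon$. In the remaining range $-2<z_i<1$ we have
$e_i\ge\ell_i/(b_iq_*)-6$, and there are three cases.

(a) $m_i\ge3$. Here $h_i\le(h_*+1)b_i/(m_i-1)\le0.8(h_*+1)$. If
$m_i\le h_*^3$, then $\ell_i\ge\frac12e^{-0.8(h_*+1)}\ge6b_iq_*$. If
$m_i>h_*^3$, then $h_i\le m_i^{-1/2}$. At least $\sqrt{m_i}$ terms of the sum in
(\ref{soft}) are then at least $1/e$, and $\ell_i\ge b_i/4\ge6b_iq_*$. In both
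cases $e_i\ge0$.

(b) $m_i=2$ and $n_i\ge h_*$. Here $q_i=q_*e^{-z_i}$ and
$\theta=(1+3q_i)/(1+q_i)$. Equation (\ref{ell}) gives
$e_i\ge2(e^{-z_i}+z_i-1)-o(1)\ge-o(1)$.

(c) $m_i=2$ and $n_i<h_*$. By (\ref{budget}),
$a_{i+1}\ge h_{i+1}\ge2h_*-4-\ln h_*$. Thus $z_{i+1}\ge4$ and
$b_{i+1}e_{i+1}\ge6$, which compensates $b_ie_i\ge-6$. Different steps have
different successors, so no term is used twice.

All these estimates are uniform in the sequence, and the bound follows.

\section{Optimal cuts and paths}\label{a:cut}

The cut and the path of a single bond are the bond itself. The cut of an
$(l+1)$-bundle is the union, over its chains, of the cut of the member with the
largest threshold. Its path joins the paths of the members of the chain with the
smallest threshold. By induction, all bonds of the cut have $U_e\ge U^*$, and
all bonds of the path have $U_e\le U^*$. Define
\[
\Pi_l(t,t')=\prod_{i<l}mn\,p_i(t)^{n-1}q_i(t')^{m-1}.
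\]

Suppose that a bond with $U_e=t$ lies in the cut, and that $U^*>t'$. Every
bundle on its spine then has threshold in $(t',t]$. So at each level the $n-1$
other members of its chain are open at $t$, and the $m-1$ other chains are
closed at $t'$. These events are independent of each other and of $U_e$. The
same events are necessary for a bond with $U_e=t'$ to lie on the path when
$U^*\le t$. The resistance is at most that of the path. Summing over the
$(mn)^l$ bonds gives
\begin{equation}
\av{\Gamma_l;U^*>t'}\le\int_{t'}^1w(t)\,\Pi_l(t,t')\,dt,\qquad
\av{R_l;U^*\le t}\le\int_0^t\frac{\Pi_l(t,t')}{w(t')}\,dt'.\label{int}
\end{equation}

Put $\delta=|t-p_c|+|t'-p_c|$. By (\ref{lin}), the $i$th factor of $\Pi_l$ is at
most $F(1+CF^i\delta)$. It is also at most $mn$. Use the first bound when
$F^i\delta\le1$ and the second otherwise. This yields
\begin{equation}
\Pi_l(t,t')\lesssim F^l(1+F^l\delta)^C.\label{Pi}
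\end{equation}
The assumptions on $\gamma$ imply $|\gamma(t)|\ge c|t-p_c|$ for all $t$, and
$|\gamma(t)|\le C|t-p_c|$ for $t\le p_c+c$. Insert these bounds and (\ref{Pi})
into (\ref{int}), and rescale $t-p_c$ and $t'-p_c$ by $B$. As $F^l\le B$, the
polynomial factor is absorbed by a change of the constants in the exponentials.
This gives (\ref{e1}) and (\ref{e2}).

It remains to prove (\ref{e3}). The event $U^*>p_c$ contributes $O(w_t)$ by
(\ref{e2}). Suppose now that $t'<U^*\le t$ for a $k$-bundle. Each $(k-1)$-bundle
that contributes to its cut has threshold above $t'$. Since $n\ge2$, some
\emph{other} $(k-1)$-bundle is open at $t$. By independence,
\[
\av{\Gamma_k;\,t'<U^*\le t}\le(mn)^2\,p_{k-1}(t)\av{\Gamma_{k-1};\,U^*>t'}.
\]
Take $t=p_c-\zeta/B$ and $t'=\max(0,t-1/B)$, with $\zeta=0,1,2,\dots$.
Equation (\ref{sub}), with $F^{k-j}\asymp1+\zeta$, gives
$p_{k-1}(t)\lesssim\exp(-c\zeta^\nu)$. By (\ref{e2}) the last factor is
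$\lesssim w_te^{C\zeta}$. The sum over $\zeta$ converges because $\nu>1$, which
proves (\ref{e3}).

\begin{table}[h]
\caption{Leading behavior as $\epsilon\to0$ at fixed $m$, with
$q\simeq\exp[-\ln m/((m-1)\epsilon)]$. The last row refers to $T\to0$ at fixed
$m,n$, up to a constant factor.}\label{tab}
\begin{tabular}{ccc}
\hline\hline
&Infinitesimal scheme \cite{SPJE}&$(m,n)$ structure\\ \hline
$c_t$&$e^{-1/\epsilon}$&$q^m$\\
$\nu$&$1/\epsilon$&$1/\epsilon$\\
$\beta$&$e^{-2/\epsilon}/(3\epsilon)$&$q^2/(6\ln m)$\\
$\mu$&$\epsilon^{-2}e^{-1-1/\epsilon}$&$mq/[(m-1)\ln m]$\\
$u$&$e^{-1-1/\epsilon}/(2\epsilon)$&$\epsilon mq/[2(m-1)\ln m]$\\
$T_1/T_0$&$4/\epsilon$&$4m\ln m/[(m-1)\epsilon]$\\
$\sigma(0)/w_t$&$1$&$(T_0/T)^{(1-\epsilon)\nu/2}$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
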